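\documentclass[reqno,11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[1]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Centro-Equiaffine Volume-Preserving Flow]
{A fourth-order volume-preserving flow of convex hypersurfaces in centro-equiaffine geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
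Jiang, Pan and Zhang proved that a fourth-order centro-equiaffine flow deforms origin-symmetric convex curves to a circle modulo $\SL(2)$. We study this flow for convex hypersurfaces of $\R^{n+1}$, $n\le3$, with no smallness or symmetry assumption. Either the solution converges smoothly and exponentially to a fixed ellipsoid, or it reaches the origin in finite time. Origin-symmetric solutions always converge, and we find the optimal rates. For an arbitrary initial shape, the positions of the origin that lead to convergence form a nonempty compact set of measure zero.
\end{abstract}

\subjclass[2020]{53A15, 53E40, 35K30, 35J96}
\keywords{centro-equiaffine geometry; higher-order curvature flow; affine mean curvature; asymptotic behavior}

\maketitle

\section{Introduction}
This paper concerns a volume-preserving evolution of convex hypersurfaces that commutes with the special linear group. The flows of Gage \cite{Gag86} and Huisken \cite{Hui87} keep the enclosed volume fixed by means of a nonlocal term. Guan and Li \cite{GL15} achieved the same with a local speed, the integrand of a Minkowski formula. The flow studied here is the affine counterpart of their construction.

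Let $\cK$ be the class of convex bodies in $\R^{n+1}$ that contain the origin in their interior and have smooth boundary of positive Gauss curvature. For $K\in\cK$, let $X$ be the position vector of $M=\partial K$, $\mathcal N$ the inward equi-affine normal, $\sigma$ the affine support function and $\cH$ the affine mean curvature. The affine Minkowski formula says that $1-\sigma\cH$ has mean zero with respect to affine area. Hence the flow
\begin{equation}\label{flow}
\frac{\partial X}{\partial t}=(1-\sigma\cH)\,\mathcal N,\qquad X(M,0)=\partial K_0,
\end{equation}
preserves volume. It has order four and is parabolic as long as the body $K_t$ stays in $\cK$. Solutions are always understood to lie in this class.

Second-order affine flows have been studied in every dimension. Examples are the affine normal flow \cite{And96} and Stancu's centro-affine flows \cite{Sta12}, which increase the volume product. For fourth-order flows there is no maximum principle, and results for large data are scarce beyond curves. Andrews \cite{And99} proved convergence of the fourth-order affine curve-lengthening flow. For surface diffusion of surfaces, convergence is known near spheres \cite{Whe12}. A close relative of \eqref{flow} is the torus-invariant Calabi flow on a complex torus, for which Feng and Huang \cite{FH12} proved convergence in dimension two. On the other hand, a finite-time singularity of the Calabi flow on $\mathbb{CP}^{10}$ has recently been announced \cite{OAI26}.

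For $n=1$, the flow \eqref{flow} was introduced by Jiang, Pan and Zhang \cite{JPZ26}. They proved that an origin-symmetric solution exists for all time and converges smoothly to a circle after a time-dependent normalization in $\SL(2)$. This leaves open whether the curves themselves converge, how fast, what happens without symmetry, and whether there is an analogue in higher dimensions. We answer these questions for curves, surfaces and three-dimensional hypersurfaces.

Let $B$ be the unit ball, $|K|$ the volume of $K$, $h_K$ its support function and $K^\circ$ its polar body. Put
\[
\sP(K)=\frac{|K|\,|K^\circ|}{|B|^2},\qquad
\lambda_j=\frac{j(j-2)(j+n-1)(j+n+1)}{n(n+2)} .
\]
For curves, $\lambda_3=15$ and $\lambda_4=64$. \emph{Along the flow we always normalize $|K_0|=|B|$.} For other volumes, the exponents below are multiplied by $(|B|/|K_0|)^{2/(n+2)}$. Our first result is the following.

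\begin{thm}\label{A}
Let $1\le n\le3$ and let $K_0\in\cK$ be origin-symmetric. Then the solution of \eqref{flow} exists for all time, and there is an origin-centered ellipsoid $K_\infty$ with $|K_\infty|=|K_0|$ such that
\[
\|h_{K_t}-h_{K_\infty}\|_{C^k(S^n)}\le C_k\,e^{-\lambda_4t}\qquad\text{for all }k\ge0,\ t\ge0 .
\]
The exponent $\lambda_4$ is optimal.
\end{thm}

The symmetry assumption cannot simply be deleted. Indeed, the balls $B+e^ta$ with $0<|a|<1$ solve \eqref{flow}, and they reach the origin at time $\log(1/|a|)$. The next theorem shows that reaching the origin is the only obstruction to convergence.

\begin{thm}\label{B}
Let $1\le n\le3$, let $K_0\in\cK$, and let $[0,T)$ be the maximal interval of existence. Exactly one of the following holds.
\begin{itemize}
\item[(i)] $\sP(K_t)\le1$ for all $t$, $T=\infty$, and there is an origin-centered ellipsoid $K_\infty$ with $\|h_{K_t}-h_{K_\infty}\|_{C^k}\le C_ke^{-\lambda_3t}$ for all $k$.
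\item[(ii)] $T<\infty$, $\sP(K_t)\to\infty$ as $t\to T$, and $K_t$ converges in the Hausdorff metric to a convex body of volume $|K_0|$ whose boundary contains the origin.
\end{itemize}
The exponent $\lambda_3$ is optimal. Case \textup{(i)} holds whenever $K_0$ is invariant under a group of linear maps with no common nonzero fixed vector.
\end{thm}

Both alternatives occur for every initial shape, and the second one is typical.

\begin{thm}\label{C}
Let $1\le n\le3$ and $K\in\cK$. The set $G$ of points $p\in\inte K$ for which the solution starting from $K-p$ is as in Theorem \ref{B}\textup{(i)} is nonempty, compact, and of Lebesgue measure zero.
\end{thm}

The proof in \cite{JPZ26} relies on one-dimensional Sobolev inequalities and Sturm comparison. We work instead with the $L^2$ norm of $v=\cH-\sigma^{-1}$. Its time derivative contains a good term, as in Calabi's second variation of affine area \cite{Cal82}, and a cubic term with no sign. The main new point is an estimate of this cubic term whose constant depends only on the dimension (Lemma \ref{cubic}). It rests on integral inequalities obtained from the centro-affine Bochner formula of Milman \cite{Mil21}. These are inspired by the differential inequality of Li and Jia \cite{LJ03} for affine maximal hypersurfaces. We then bound $\sigma$, prove that it is H\"older continuous, and apply Caffarelli's estimate \cite{Caf90}. This order of steps goes back to Trudinger and Wang \cite{TW00}, but our bounds for $\sigma$ come from a Morrey-type argument on sections.

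\begin{rem}
Two questions are not settled here. We do not know whether the theorems hold for $n\ge4$, where the proof of Proposition \ref{C2} breaks down. Nor do we know whether $G$ is always a single point.
\end{rem}

Section \ref{sec:pre} fixes notation and lists the classical results that we use. Section \ref{sec:basic} contains the evolution equations, the monotone quantities and a criterion for finite existence time, all valid in every dimension. In Section \ref{sec:sigma} we control a convex body by the $L^2$ norm of $v$, and in Section \ref{sec:energy} we bound this norm along the flow. The theorems are proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}
General references for this section are \cite{NS94,Sch14,Mil21}. We give $\cK$ the topology of $C^\infty$ convergence of support functions. Let $\bar g$, $\bar\nabla$, $\bar\Delta$ be the round metric, connection and Laplacian of $S^n$, let $d\theta$ be the uniform \emph{probability} measure, and set $r[f]=\bar\nabla^2f+f\bar g$.

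Parametrize $M=\partial K$ by its outer normal $\theta$, and write $h=h_K$, $r=r[h]$ and $\phi=1/\sigma$. Then
\begin{equation}\label{basic}
\sigma=h(\det r)^{\frac1{n+2}},\qquad \mathcal N\cdot\theta=-h\phi,\qquad n\cH=r^{ij}r_{ij}[h\phi].
\end{equation}
The centro-affine metric and the cone measures of $K$ and $K^\circ$ are
\[
g=\frac rh,\qquad d\mu=h\det r\,d\theta,\qquad d\mu^*=h^{-n-1}d\theta=\phi^{n+2}d\mu .
\]
These measures have masses $|K|/|B|$ and $|K^\circ|/|B|$. The Riemannian measure of $g$ is a constant multiple of $\phi^{(n+2)/2}d\mu$. Gradients, traces and norms of tensors on $M$ refer to $g$. \emph{An integral with no measure indicated is taken over $M$ with respect to $d\mu$.}

Let $X^*=\theta/h$. The equations $\nabla^2X=-gX$ and $\nabla^{*2}X^*=-gX^*$ define two torsion-free connections that are conjugate with respect to $g$. They preserve $d\mu$ and $d\mu^*$ respectively, and both have Ricci tensor $(n-1)g$. The map $X\mapsto X^*$ sends $\partial K$ to $\partial K^\circ$, preserves $g$, and exchanges $(\nabla,\mu,\phi)$ with $(\nabla^*,\mu^*,\sigma)$. All these objects are equivariant under linear maps of determinant $\pm1$.

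We write $\nabla f$ for the gradient of $f$. Conjugacy gives $\nabla_Y\nabla f=(\nabla^{*2}f)Y$ and $\nabla^*_Y\nabla f=(\nabla^2f)Y$, so that
\begin{equation}\label{product}
\nabla\langle\nabla f_1,\nabla f_2\rangle=(\nabla^{*2}f_1)\nabla f_2+(\nabla^2f_2)\nabla f_1 .
\end{equation}
The divergences with respect to $\mu$ and $\mu^*$ are related by
\begin{equation}\label{divs}
\dv^*Y=\dv Y+(n+2)\langle\nabla\log\phi,Y\rangle .
\end{equation}
Put $Lf=\dv\nabla f=\tr\nabla^{*2}f$ and $L^*f=\dv^*\nabla f=\tr\nabla^2f$. The Ricci identity yields the Bochner formulas
\begin{align}
\dv\big((\nabla^{*2}f)\nabla f-(Lf)\nabla f\big)&=|\nabla^{*2}f|^2-(Lf)^2+(n-1)|\nabla f|^2,\label{boch}\\
\dv^*\big((\nabla^{2}f)\nabla f-(L^*f)\nabla f\big)&=|\nabla^{2}f|^2-(L^*f)^2+(n-1)|\nabla f|^2.\label{boch*}
\end{align}
Since $Lf+nf=r^{ij}r_{ij}[hf]$, we get from \eqref{basic}
\begin{equation}\label{v}
v:=\cH-\phi=\tfrac1nL\phi .
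\end{equation}
Together with \eqref{divs} and an integration by parts, this gives
\begin{equation}\label{weak}
n(n+1)\int v\zeta=-\int\phi\,L^*\zeta\qquad\text{for all }\zeta\in C^{1,1}(M).
\end{equation}

\subsection{Affine Geometric Inequalities}
The following facts are classical.

\begin{prop}\label{classical}
Let $K\in\cK$ with $|K|=|B|$.
\begin{itemize}
\item[(i)] \textup{(Affine isoperimetric inequality)} $\Omega:=\int\phi\le1$.
\item[(ii)] \textup{(Blaschke--Santal\'o)} If the centroid of $K$ is the origin, then $\sP(K)\le1$.
\item[(iii)] \textup{(Hilbert's form of the Brunn--Minkowski inequality)} For smooth $f$, we have $\int f^2-(\int f)^2\le\frac1n\int|\nabla f|^2$.
\item[(iv)] \textup{(Blaschke--Deicke)} $\sigma$ is constant if and only if $K$ is an origin-centered ellipsoid.
\end{itemize}
\end{prop}

\begin{prop}[Caffarelli \cite{Caf90}]\label{caff}
Let $U\subset\R^n$ be a convex domain lying between the balls of radii $\Lambda^{-1}$ and $\Lambda$ about $0$, and let $0<\alpha<1$. Let $u$ be smooth, convex and constant on $\partial U$, with $\det D^2u\ge\Lambda^{-1}$ and $\|\det D^2u\|_{C^\alpha(U)}\le\Lambda$. Then $\|D^2u\|_{C^\alpha(\{|x|<1/(2\Lambda)\})}\le C(n,\alpha,\Lambda)$.
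\end{prop}

We call $K$ \emph{$R$-normalized} if $R^{-1}B\subset K\subset RB$.

\begin{lem}\label{normal}
Let $K,K'\in\cK$ have volume $|B|$.
\begin{itemize}
\item[(i)] If $K\subset RB$ and $|K\triangle K'|\le|B|$, then $K'\subset R'B$ with $R'=R'(n,R)$.
\item[(ii)] If $K\subset RB$ and $\sP(K)\le\Lambda$, then $K$ is $R'$-normalized with $R'=R'(n,R,\Lambda)$.
\item[(iii)] If $\sP(K)\le\Lambda$, then $AK$ is $R(n,\Lambda)$-normalized for some $A\in\SL(n+1)$.
\end{itemize}
\end{lem}
\begin{proof}
A convex body of bounded volume that contains a ball of fixed radius has bounded diameter. In (i), the convex set $K\cap K'\subset RB$ has volume at least $|B|/2$, so it contains a ball of fixed radius. In (ii), the body $K^\circ$ contains $R^{-1}B$. Part (iii) follows from John's theorem and (ii).
\end{proof}

\section{Basic properties of the flow}\label{sec:basic}
In this section $n\ge1$ is arbitrary. By \eqref{basic}, the flow \eqref{flow} is equivalent, up to reparametrization, to the scalar equation
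\begin{equation}\label{scalar}
h_t=hv=-\frac{h^2\phi}{n(n+2)}\,r^{ij}r^{kl}\bar\nabla_{ijkl}h+F .
\end{equation}
Here $F$ is a polynomial of degree two in $\bar\nabla^3h$, whose coefficients are smooth functions of the $2$-jet of $h$ on $\{h>0,\ r>0\}$. The equation is quasilinear and parabolic, so the standard theory \cite{Lun95} gives the following.

\begin{prop}[Local existence and uniqueness]\label{short}
Each $K_0\in\cK$ is the initial value of a unique maximal smooth solution $K_t\in\cK$, $0\le t<T$. The time $T$ is lower semicontinuous in $K_0$, and the solution depends continuously on $K_0$ on compact time intervals.
\end{prop}

By uniqueness, the flow commutes with linear maps of determinant $\pm1$. In particular, it preserves the linear symmetries of $K_0$.

\subsection{Evolution Equations and Monotone Quantities}
Equation \eqref{scalar} is also equivalent to $X_t=vX$, in which points move along rays. We use this parametrization in the next proposition.

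\begin{prop}\label{evo}
Under $X_t=vX$, and for any time-independent function $\zeta$,
\begin{itemize}
\item[(i)] $g_t=-\nabla^2v$ and $\partial_t\,d\mu=(n+1)v\,d\mu$;
\item[(ii)] $\partial_t(L^*\zeta)=\langle\nabla^2v,\nabla^2\zeta\rangle-2\langle\nabla v,\nabla\zeta\rangle$;
\item[(iii)] $\partial_t(\phi\,d\mu)=\frac1{n+2}\big(n(n+1)v-L^*v\big)\phi\,d\mu$.
\end{itemize}
\end{prop}
\begin{proof}
Differentiate $\partial_{ij}X-\Gamma_{ij}^k\partial_kX=-g_{ij}X$ in time, and compare radial and tangential parts. This gives $g_t=-\nabla^2v$ and $\partial_t\Gamma_{ij}^k=v_i\delta_j^k+v_j\delta_i^k$, whence (ii). In the radial parametrization $d\mu=|X|^{n+1}d\theta$, which completes (i). Differentiating the Riemannian measure of $g$ gives
\[
-\tfrac12L^*v=\tfrac{n+2}2\,\partial_t\log\phi+(n+1)v,
\]
and (iii) follows.
\end{proof}

\begin{prop}\label{mono}
The flow preserves volume, and
\begin{align}
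\Omega'&\ge\frac{n(n+1)}{n+2}\Big(\int\cH^2-\Omega^2\Big)\ge0,\label{area}\\
\sP'&=\frac{(n+1)(n+2)}n\,I,\qquad\text{where } I:=\int\phi^{n+1}|\nabla\phi|^2 .\label{polar}
\end{align}
\end{prop}
\begin{proof}
By \eqref{v}, $\int v=0$. So the volume is constant, $\mu$ is a probability measure, and $\int\cH=\Omega$. Proposition \ref{evo}(iii) and \eqref{weak} give
\[
\Omega'=\frac{n(n+1)}{n+2}\int(\phi v+v^2)=\frac{n(n+1)}{n+2}\int(\cH^2-\cH\phi).
\]
By Proposition \ref{classical}(iii), $\int\cH\phi=\int\phi^2-\frac1n\int|\nabla\phi|^2\le\Omega^2$. This proves \eqref{area}. Finally, $\sP=\int h^{-n-1}d\theta$, so $\sP'=-\frac{n+1}n\int\phi^{n+2}L\phi$. An integration by parts gives \eqref{polar}.
\end{proof}

\begin{prop}\label{blow}
\textup{(i)} If $\sP(t_0)>1$, then $\sP'>0$ on $[t_0,T)$ and
\[
T\le t_0-\frac{(n+3)^2}{4(n+1)}\log\Big(1-\sP(t_0)^{-\frac1{n+2}}\Big)<\infty .
\]
\textup{(ii)} If $T<\infty$, then $K_t$ converges in the Hausdorff metric, as $t\to T$, to a convex body of volume $|B|$.
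\end{prop}
\begin{proof}
(i) Apply Proposition \ref{classical}(iii) to $f=\phi^{(n+3)/2}$. H\"older's inequality gives $\int f^2\ge\sP^{\frac{n+3}{n+2}}$ and $(\int f)^2\le\Omega\sP\le\sP$. Hence \eqref{polar} implies
\[
\sP'\ge\frac{4(n+1)(n+2)}{(n+3)^2}\,\sP\big(\sP^{\frac1{n+2}}-1\big).
\]
Thus $z=1-\sP^{-1/(n+2)}$ satisfies $z'\ge\frac{4(n+1)}{(n+3)^2}z$. Since $z<1$, the claim follows.

(ii) Proposition \ref{evo}(i) gives
\begin{equation}\label{symdiff}
|K_{t_1}\triangle K_{t_2}|\le(n+1)|B|\int_{t_1}^{t_2}\!\int|v|\,d\mu\,dt .
\end{equation}
By \eqref{area} and $0<\Omega\le1$, we have $\int_0^T\!\int\cH^2\,d\mu\,dt\le T+C$. Since $|v|\le|\cH|+\phi$, the indicator functions of $K_t$ converge in $L^1$ as $t\to T$. By Lemma \ref{normal}(i), the bodies $K_t$ stay bounded. Blaschke's selection theorem and the uniqueness of the $L^1$ limit give Hausdorff convergence.
\end{proof}

\section{Bounding the affine support function}\label{sec:sigma}
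The estimates of this section concern a single body $K\in\cK$. From now on $n\le3$. Set
\[
\xi=\nabla\log\phi,\quad\Theta=|\xi|^2,\quad P=\nabla^2\log\phi,\quad Q=\nabla^{*2}\log\phi,\quad\omega=\frac{nv}\phi .
\]
By \eqref{product}, \eqref{divs} and \eqref{v},
\begin{equation}\label{traces}
\tr Q=\omega-\Theta,\qquad\tr P=\omega+(n+1)\Theta,\qquad\nabla\Theta=(P+Q)\xi .
\end{equation}

\begin{lem}\label{LJ}
For $k=0$ and $k=1$,
\[
\int\phi^{k+2}\Theta^k\big(|Q|^2+\Theta^2\big)\le C(n)\int|v|^{k+2}.
\]
\end{lem}
\begin{proof}
At a given point, choose an orthonormal frame with $\xi=|\xi|e_1$. Let $p=(P_{1i})_{i\ge2}$ and $q=(Q_{1i})_{i\ge2}$, and let $P',Q'$ be the blocks with both indices at least $2$. Put
\[
x=-\tr Q',\qquad y=-\tr P',\qquad\tau=x+y+(n+1)\Theta .
\]
Then $Q_{11}=x+\omega-\Theta$ and $P_{11}=y+\omega+(n+1)\Theta$. In particular, $P_{11}+Q_{11}+\Theta=\tau+2\omega$.

Let $m=\phi^{k+2}\Theta^k$. By \eqref{divs}--\eqref{boch*} and \eqref{traces}, the $\mu$-divergences of the vector fields
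\[
m\Theta\xi,\qquad m\big(Q\xi-(\tr Q)\xi\big),\qquad m\big(P\xi-(\tr P)\xi\big)
\]
are $mJ_1$, $mJ_2$ and $mJ_3$, where
\begin{align*}
J_1&=\Theta\big((k+1)\tau+(2k+3)\omega\big),\\
J_2&=x^2+|Q'|^2+x\big(k\tau+(2k+2)\omega\big)+(k+2)|q|^2+k\,p\cdot q+(n-1)\Theta,\\
J_3&=y^2+|P'|^2+y\big(k\tau+(n+2)\Theta+(2k+2)\omega\big)\\
&\qquad+(k+2)|p|^2+k\,p\cdot q+(n-1)\Theta .
\end{align*}
Let $\beta=\frac{n+2}{n+1}$ and $J=\frac{(n+1)(k+\beta)}{k+1}J_1+2J_2+J_3$, so that $\int mJ=0$. Drop the nonnegative term $3(n-1)\Theta$ and substitute $(n+1)\Theta=\tau-x-y$. This gives
\[
J\ge J_0+\Big[(k+2)\big(|p|^2+2|q|^2\big)+3k\,p\cdot q\Big]-C|\omega|\big(|x|+|y|+\Theta\big),
\]
where
\[
J_0=2x^2+2|Q'|^2+|P'|^2-\frac{y^2}{n+1}-\beta xy+(k-\beta)x\tau+(k+\beta)\tau^2 .
\]
The bracket is positive definite in $(p,q)$.

We claim that $J_0$ is positive definite in $(P',Q',\tau)$. For $n=1$ it equals $(k+\beta)\tau^2$. For $n=2,3$, it is the sum of positive multiples of the squared norms of the trace-free parts of $P',Q'$ and of
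\[
\frac{2n}{n-1}x^2+\frac2{n^2-1}y^2-\beta xy+(k-\beta)x\tau+(k+\beta)\tau^2 .
\]
Completing the squares in $y$ and $\tau$ leaves $x^2$ with the coefficient
\[
\frac{2n}{n-1}-\frac{\beta^2(n^2-1)}8-\frac{(k-\beta)^2}{4(k+\beta)}\ge3-\frac{25}{16}-\frac13>0 .
\]
This proves the claim. By Young's inequality, $J\ge c(|Q|^2+\Theta^2)-C\omega^2$. Therefore
\[
\int\phi^{k+2}\Theta^k\big(|Q|^2+\Theta^2\big)\le C\int(\phi\Theta)^kv^2 .
\]
For $k=0$ this is the assertion. For $k=1$, bound the right side by $C(\int\phi^3\Theta^3)^{1/3}(\int|v|^3)^{2/3}$ and absorb the first factor.
\end{proof}

To turn this into a pointwise bound, we use symmetric sections, the analogue for functions of Macbeath regions. For $u\in C^\infty(\R^n)$ with $D^2u>0$, let
\[
S(x,\eta)=\{z\in\R^n:\ u(x+z)+u(x-z)-2u(x)\le\eta\}.
\]
This is a compact, convex, symmetric set. By convexity,
\begin{equation}\label{double}
S(x,\eta)\subset S(x,\lambda\eta)\subset\lambda S(x,\eta)\qquad\text{for }\lambda\ge1 .
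\end{equation}
We write $f_U$ for the Lebesgue mean of $f$ over $U$. Part (ii) of the next lemma is a variant of Maldonado's Poincar\'e inequality on sections \cite{Mal14}.

\begin{lem}\label{sections}
Let $S=S(x,\eta)$ and $U=x+\frac34S$. There is $C=C(n)$ such that
\begin{itemize}
\item[(i)] $\displaystyle\eta^n\le C|S|\int_{x+CS}\det D^2u\,dz$;
\item[(ii)] $\displaystyle\frac1{|S|}\int_U|f-f_U|\,dz\le C\Big(\frac\eta{|S|}\int_Uu^{ij}f_if_j\,dz\Big)^{1/2}$ for all smooth $f$.
\end{itemize}
\end{lem}
\begin{proof}
Both statements are unchanged if we make an affine change of variable, add an affine function to $u$, or multiply $u$ and $\eta$ by the same constant. So we may assume that $x=0$, $\eta=1$, $u\ge u(0)=0$, and that $S$ lies between the balls of radii $1$ and $\sqrt n$ about $0$. Then $0\le u\le1$ on $S$.

(i) Let $\Sigma=\{u\le\frac12\}$. Since $\Sigma\cap(-\Sigma)\subset S$, the polar set $\Sigma^\circ$ has width at least $1/\sqrt n$ in every direction. Hence $\frac12\Sigma^\circ$ contains a ball of radius $2\epsilon$, $\epsilon=\epsilon(n)$, with some center $p_0$. For $p\in\frac12\Sigma^\circ$ we have $p\cdot z\le\frac12$ on $\Sigma$ and, by convexity, $p\cdot z\le u(z)$ outside $\Sigma$. Thus $u(z)\ge p\cdot z-\frac12$ everywhere. If $|p-p_0|\le\epsilon$, it follows that $u(z)-p\cdot z\ge\epsilon|z|-\frac12$. So this function attains its minimum in $\{|z|\le1/(2\epsilon)\}$. The image of that ball under $Du$ therefore contains a ball of radius $\epsilon$, which proves (i).

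(ii) We have $|Du|\le4$ on $U$, so $\int_U\Delta u\,dz\le C$. Moreover, $|Df|^2\le(\Delta u)\,u^{ij}f_if_j$. Now apply the usual $L^1$ Poincar\'e inequality on $U$ and the Cauchy--Schwarz inequality.
\end{proof}

\begin{prop}\label{C2}
Let $K\in\cK$ be $R$-normalized, with $\int v^2\le\Lambda$. Then
\[
C^{-1}\le\sigma\le C,\qquad C^{-1}\bar g\le r\le C\bar g,\qquad\|h\|_{C^{2,1/8}(S^n)}\le C,
\]
where $C=C(n,R,\Lambda)$.
\end{prop}
\begin{proof}
Lemma \ref{LJ} with $k=0$ bounds $\int\phi^2\Theta^2$. Equivalently,
\begin{equation}\label{L4}
\int|\nabla\phi^{1/2}|^4\,d\mu\le C,\qquad\int|\nabla\sigma^{n/4}|^4\,d\mu^*\le C .
\end{equation}
Let $\Phi=\max\phi$. In Steps 1 and 2 we use only that $K$ is $R$-normalized and that $f=\phi^\gamma$ satisfies $\int|\nabla f|^4\le C$, for an exponent $\gamma\in(0,1]$ with $\gamma>\frac{n^2-4}{4n}$.

\emph{Step 1: mean values on sections.} Fix $X_0\in M$. Apply a unimodular map whose norm is bounded in terms of $R$, and enlarge $R$. We may then assume that $X_0=e_{n+1}$ and that the tangent plane at $X_0$ is horizontal. Let $u(x)$ be the Minkowski functional of $K$ evaluated at $(x,1)$. It is convex and $R$-Lipschitz, with $u\ge u(0)=1$ and $u(x)\ge|x|/R$. In the coordinates $X=(x,1)/u(x)$,
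\begin{equation}\label{chart}
g=\frac{D^2u}u,\qquad d\mu=c_nu^{-n-1}dx,\qquad\det D^2u=\Big(\frac\phi u\Big)^{n+2}.
\end{equation}
For $|x|\le2R$ and $0<\eta\le1$, the sets $S=S(x,\eta)$ lie in a fixed ball, on which $1\le u\le C$. Lemma \ref{sections}(i) gives
\begin{equation}\label{vol}
|S|\ge c\,\eta^{n/2}\,\Phi^{-(n+2)/2}.
\end{equation}
Let $U=x+\frac34S$, and let $U'\subset U$ satisfy $|U'|\ge c|S|$. By Lemma \ref{sections}(ii), H\"older's inequality and \eqref{vol},
\begin{equation}\label{means}
|f_{U'}-f_U|\le C\eta^{1/2}|S|^{-1/4}\le C\,\Phi^{\frac{n+2}8}\eta^{\frac{4-n}8}.
\end{equation}
Let $a(x,\eta)$ be the mean of $f$ over $x+\frac12S(x,\eta)$. By \eqref{double} and \eqref{means}, $|a(x,\eta)-a(x,\eta/2)|$ obeys the same bound. Since $n<4$, summing over dyadic scales gives
\begin{equation}\label{morrey}
|f(x)-a(x,\eta)|\le C\,\Phi^{\frac{n+2}8}\eta^{\frac{4-n}8}.
\end{equation}

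\emph{Step 2: the bounds for $\sigma$.} Choose $X_0$ with $\phi(X_0)=\Phi$. Since $\int\phi^{n+2}=|K^\circ|/|B|\le C$, H\"older's inequality and \eqref{vol} give
\[
a(0,\eta)\le\big(C\eta^{-n/2}\Phi^{(n+2)/2}\big)^{\frac\gamma{n+2}} .
\]
Take $\eta^n=C_1\Phi^{-(n+2)}$, with $C_1$ so large that the right side is at most $\frac12\Phi^\gamma$. If this $\eta$ exceeds $1$, then $\Phi$ is already bounded. Otherwise \eqref{morrey} yields
\[
\tfrac12\Phi^\gamma\le C\,\Phi^{\frac{n+2}8\left(1-\frac{4-n}n\right)}=C\,\Phi^{\frac{n^2-4}{4n}},
\]
and again $\Phi\le C$.

For $n\le3$ we have $\frac{n^2-4}{4n}\le\frac5{12}<\frac12$. So by \eqref{L4} the argument applies to $K$ with $\gamma=\frac12$ and bounds $\phi$. It also applies to $K^\circ$ with $\gamma=\frac n4$, and there it bounds $\sigma$.

\emph{Step 3: H\"older continuity.} Let $X_0$ be arbitrary and $f=\phi^{1/2}$. Suppose that $|x|,|x'|\le2R$ and $0<\eta:=8R|x-x'|\le\frac12$. Since $u$ is $R$-Lipschitz,
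\[
4(x'-x)\in S(x,\eta),\qquad S(x',\eta)\subset S(x,2\eta)\subset S(x',3\eta).
\]
Hence $x'+\frac12S(x',\eta)$ is a subset of $x+\frac34S(x,2\eta)$ of comparable volume. The same is true of $x+\frac12S(x,\eta)$. Now \eqref{means} and \eqref{morrey} give $|f(x)-f(x')|\le C|x-x'|^{1/8}$.

By \eqref{chart}, $\det D^2u$ is bounded below and bounded in $C^{1/8}$ on $\{u<2\}$. This domain lies between the balls of radii $1/R$ and $2R$. Proposition \ref{caff} bounds $D^2u$ in $C^{1/8}$ on a fixed neighborhood of $0$, and the determinant bound then gives $D^2u\ge C^{-1}$ there. As $X_0$ is arbitrary, $M$ is uniformly convex and uniformly $C^{2,1/8}$. The bounds for $r$ and $h$ follow.
\end{proof}

\section{Energy Estimates}\label{sec:energy}
For $K\in\cK$ with $|K|=|B|$, define
\[
E=\int v^2,\qquad D=\int\phi\,|\nabla^2v|^2,\qquad N=\int|v|^3,\qquad V=\int\phi^3 .
\]
H\"older's inequality gives $V\le\sP^{3/(n+2)}$. The following lemma is the key estimate.

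\begin{lem}\label{cubic}
With $C=C(n)$,
\[
N+\int\phi\,|v\,L^*v|\le C\,D^{3/4}V^{1/4}.
\]
\end{lem}
\begin{proof}
Put $\Gamma=D^{1/2}N^{1/3}V^{1/6}$. By H\"older's inequality and Lemma \ref{LJ} with $k=1$,
\begin{equation}\label{controlled}
\int\phi\,|v\,L^*v|+\int|\nabla^2v|\,|\nabla\phi|^2
\le CD^{1/2}\Big(\int\phi v^2+\int\phi^3\Theta^2\Big)^{1/2}\le C\Gamma .
\end{equation}
Let $v_+=\max(v,0)$. Taking $\zeta=v_+^2$ in \eqref{weak}, we obtain
\begin{equation}\label{plus}
n(n+1)\int v_+^3+2\int\phi|\nabla v_+|^2=-2\int\phi\,v_+L^*v\le C\Gamma .
\end{equation}
For the negative part of $v$, the two terms on the left would have opposite signs. We therefore transfer the estimate from $v_+$ to $|v|$ by an exact identity.

Let $Z=\nabla^{*2}\phi=\phi(Q+\xi\otimes\xi)$ and $W=|Z|^2+(n-1)|\nabla\phi|^2$. Since $\tr Z=nv$, we have $W\ge nv^2$. Let $\zeta$ be either $v$ or $v_+$. In both cases
\begin{equation}\label{half}
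n\int v\,\langle\nabla\phi,\nabla\zeta\rangle=\frac n2\int\langle\nabla\phi,\nabla\zeta^2\rangle=-\frac{n^2}2\int\zeta^3 .
\end{equation}
Multiply \eqref{boch}, with $f=\phi$, by $\zeta$ and integrate. Using \eqref{half}, we find
\begin{equation}\label{zetaW}
\int\zeta W=\frac{n^2}2\int\zeta^3-\int Z(\nabla\phi,\nabla\zeta).
\end{equation}
Next, integrate the divergence of $\langle\nabla\phi,\nabla v\rangle\nabla\phi$. By \eqref{product} and \eqref{half},
\[
-\frac{n^2}2\int v^3+\int Z(\nabla\phi,\nabla v)+\int\nabla^2v(\nabla\phi,\nabla\phi)=0 .
\]
Comparing this with \eqref{zetaW} for $\zeta=v$, we see that the cubic terms cancel:
\begin{equation}\label{identity}
\int vW=\int\nabla^2v(\nabla\phi,\nabla\phi).
\end{equation}
Thus $|\int vW|\le C\Gamma$ by \eqref{controlled}. For $\zeta=v_+$, we combine \eqref{zetaW} with \eqref{plus} and Lemma \ref{LJ} to get
\begin{align*}
\int v_+W&\le C\Gamma+\Big(\int\phi^3\Theta(|Q|+\Theta)^2\Big)^{1/2}\Big(\int\phi|\nabla v_+|^2\Big)^{1/2}\\
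&\le C\Gamma+C(N\Gamma)^{1/2}.
\end{align*}
Consequently,
\[
nN\le\int|v|W=2\int v_+W-\int vW\le C\Gamma+C(N\Gamma)^{1/2}.
\]
Hence $N\le C\Gamma$, that is, $N\le CD^{3/4}V^{1/4}$. Then also $\Gamma\le CD^{3/4}V^{1/4}$, and \eqref{controlled} completes the proof.
\end{proof}

\begin{prop}\label{energy}
Along the flow,
\[
E'\le-cE^2+C\sP^{\frac3{n+2}},
\]
where $c,C>0$ depend only on $n$.
\end{prop}
\begin{proof}
Differentiate \eqref{weak} in time for a fixed $\zeta$, using Proposition \ref{evo}, and then take $\zeta=v(\cdot,t)$. Since $E'=\int(2vv_t+(n+1)v^3)$, this gives
\begin{align*}
\frac{n(n+1)}2\Big(E'+(n+1)\int v^3\Big)
&=-\int\phi\Big(|\nabla^2v|^2-\frac{(L^*v)^2}{n+2}\Big)\\
&\qquad+2\int\phi|\nabla v|^2-\frac{n(n+1)}{n+2}\int\phi\,vL^*v .
\end{align*}
We have $(L^*v)^2\le n|\nabla^2v|^2$. Moreover, \eqref{weak} with $\zeta=v^2$ reads
\[
2\int\phi|\nabla v|^2=-2\int\phi\,vL^*v-n(n+1)\int v^3 .
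\]
By Lemma \ref{cubic} and Young's inequality,
\[
\frac{n(n+1)}2E'\le-\frac2{n+2}D+CD^{3/4}V^{1/4}\le-\frac1{n+2}D+CV .
\]
Finally, \eqref{weak} with $\zeta=v$ gives $n(n+1)E\le(n\Omega D)^{1/2}$. As $\Omega\le1$, it follows that $E^2\le D$.
\end{proof}

\section{Proofs of Theorems \ref{A}, \ref{B} and \ref{C}}\label{sec:proof}
We first show that the flow can be continued as long as the volume product stays bounded.

\begin{prop}\label{long}
Suppose that $\sP\le\Lambda$ on $[0,T)$. Then $T=\infty$, and there are a compact set $\mathcal C\subset\cK$ and maps $A_t\in\SL(n+1)$ with $A_tK_t\in\mathcal C$ for all $t$. One set $\mathcal C$ serves for any compact family of initial bodies whose solutions satisfy $\sP\le\Lambda$.
\end{prop}
\begin{proof}
By Proposition \ref{energy}, $E\le C$ on $[0,T)$. By \eqref{symdiff}, there is $\delta\in(0,1]$ such that $|K_s\triangle K_t|\le|B|$ whenever $|s-t|\le\delta$. We take $\delta$ smaller than the existence times of the initial bodies under consideration. On $[0,\delta]$ the claim then holds with $A_t=\mathrm{Id}$.

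Let $t_1\in[\delta,T)$. By Lemma \ref{normal}, there is $A\in\SL(n+1)$ such that $AK_t$ is $R$-normalized for all $t\in[t_1-\delta,t_1]$, with $R=R(n,\Lambda)$. Let $h$ be the support function of $AK_t$ and let $\alpha=\frac18$. On this time interval, Proposition \ref{C2} gives
\[
C^{-1}\bar g\le r\le C\bar g,\qquad\|h(\cdot,t)\|_{C^{2,\alpha}}\le C,\qquad\|h_t(\cdot,t)\|_{L^2(d\theta)}\le C .
\]
Interpolation between $L^2$ and $C^{2,\alpha}$ shows that $\bar\nabla^jh$, for $j\le2$, is H\"older continuous in time with exponent
\[
\frac{2+\alpha-j}{2+\alpha+n/2}\ge\frac{2+\alpha-j}4 .
\]

Let $\|\cdot\|_{\beta,a}$ denote the norm of the parabolic H\"older space $C^{\beta,\beta/4}(S^n\times[a,t_1])$. We have just shown that $\|h\|_{2+\alpha,\,t_1-\delta}\le C$. So \eqref{scalar} is uniformly parabolic, and its leading coefficients are bounded in $C^{\alpha,\alpha/4}$. Let $t_1-\delta\le a<b\le t_1-\delta/2$. Since $F$ is quadratic in $\bar\nabla^3h$, interpolation gives
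\[
\|F\|_{\alpha,a}\le C\big(1+\sup|\bar\nabla^3h|\big)\big(1+\|h\|_{3+\alpha,a}\big)
\le C\big(1+\|h\|_{4+\alpha,a}\big)^{\frac{1-\alpha}2+\frac12}.
\]
The last exponent is less than $1$. The interior Schauder estimate and Young's inequality therefore yield, for fixed exponents $l$ and $l'$,
\[
\|h\|_{4+\alpha,b}\le\frac C{(b-a)^{l}}\big(1+\|F\|_{\alpha,a}\big)\le\frac12\|h\|_{4+\alpha,a}+\frac C{(b-a)^{l'}} .
\]
The usual iteration over $a<b$ gives $\|h\|_{4+\alpha,\,t_1-\delta/2}\le C$. Differentiating \eqref{scalar} and applying the Schauder estimates repeatedly, we bound $h(\cdot,t_1)$ in every $C^k$, independently of $t_1$. This produces $\mathcal C$.

By Proposition \ref{short}, all solutions starting in $\mathcal C$ exist for a common positive time. Hence $T=\infty$.
\end{proof}

Let $\cY_j$ be the space of spherical harmonics of degree $j$. The support functions of origin-centered ellipsoids form a finite-dimensional real-analytic manifold $\mathcal M$ of stationary solutions. Its tangent space at $h=1$ is $\cY_0\oplus\cY_2$. For $h=1+w$ with $w$ small in $C^2$, we have
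\begin{equation}\label{linsigma}
\log\sigma=\frac1{n+2}(\bar\Delta+2n+2)w+O\big(|w|^2+|\bar\nabla^2w|^2\big).
\end{equation}
Hence, by \eqref{v}, equation \eqref{scalar} takes the form
\begin{equation}\label{lin}
w_t=-\mathcal Aw+\mathcal R(w),\qquad\mathcal A=\frac{\bar\Delta(\bar\Delta+2n+2)}{n(n+2)},
\end{equation}
where $\|\mathcal R(w)\|_{H^k}\le C_k\|w\|^2_{H^{k+4}}$ for $k\ge2$ and $w$ small in $H^{k+4}$. The eigenvalue of $\mathcal A$ on $\cY_j$ is $\lambda_j$. Note that $\lambda_0=\lambda_2=0$, $\lambda_1=-1$, and $0<\lambda_3<\lambda_4<\cdots$.

\begin{lem}\label{loj}
On every compact set of bodies in $\cK$ of volume $|B|$, we have $1-\sP\le CI$.
\end{lem}
\begin{proof}
By Proposition \ref{classical}(iv), $I$ vanishes only at origin-centered ellipsoids. By compactness and invariance, it suffices to treat bodies close to $B$. The implicit function theorem provides a linear map close to the identity after which $h=1+w$, with $w\perp\cY_0\oplus\cY_2$ and $w$ small in $C^2$. This map leaves $\sP$ unchanged and changes $I$ by a bounded factor.

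The operator $\bar\Delta+2n+2$ is invertible on $(\cY_0\oplus\cY_2)^\perp$. So \eqref{linsigma} and the Poincar\'e inequality on $S^n$ give $\|w\|_{H^2}^2\le CI$. Since $\int w\,d\theta=0$,
\[
\sP=\int h\det r\,d\theta\int h^{-n-1}d\theta=1+O\big(\|w\|_{H^2}^2\big).\qedhere
\]
\end{proof}

\begin{prop}\label{conv}
Suppose that $\sP$ is bounded on $[0,T)$. Then $T=\infty$ and $\sP\le1$. Moreover, there are $\gamma>0$ and an origin-centered ellipsoid $K_\infty$ such that $\|h_{K_t}-h_{K_\infty}\|_{C^k}\le C_ke^{-\gamma t}$ for all $k$. The constants $\gamma$ and $C_k$ are uniform over compact families of such initial bodies.
\end{prop}
\begin{proof}
Proposition \ref{long} gives $T=\infty$, and then Proposition \ref{blow}(i) gives $\sP\le1$. By \eqref{polar} and Lemma \ref{loj}, $(1-\sP)'\le-c(1-\sP)$. Hence
\[
\int_t^\infty I\,ds\le C\big(1-\sP(t)\big)\le Ce^{-ct}.
\]
The derivative $I'$ is a continuous $\SL(n+1)$-invariant function of $K_t$, so it is bounded. Therefore $I(t)^2\le C\int_t^\infty I\,ds$, and $I$ decays exponentially.

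Interpolating with the bounds for $A_tK_t\in\mathcal C$, we obtain $\max|v|\le Ce^{-2\gamma t}$ for some $\gamma>0$. This estimate is $\SL(n+1)$-invariant. Since $\partial_t\log h=v$, the support function of $K_t$ itself converges uniformly, at the rate $e^{-2\gamma t}$, to a positive limit. In particular, $A_t$ and $A_t^{-1}$ are bounded, so $K_t$ stays in a compact subset of $\cK$. Interpolation gives the $C^k$ estimates. The limit has $I=0$ and is therefore an origin-centered ellipsoid.

All constants depend only on $\mathcal C$ and on the $C^0$ bounds for $\log h_{K_0}$, which gives the uniformity.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
\emph{The alternative.} Recall that $\sP$ is nondecreasing. If it is bounded, Proposition \ref{conv} applies. Otherwise, by Proposition \ref{blow}, $T<\infty$ and $K_t$ converges to a convex body $K_T$ containing the origin. The origin is not an interior point of $K_T$, because $\sP\to\infty$.

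Suppose that $K_0$ is invariant under a linear group with no common nonzero fixed vector, for instance $\{\pm\mathrm{Id}\}$. Then so is $K_t$, and its centroid is the origin. Proposition \ref{classical}(ii) gives $\sP\le1$.

\emph{The rates.} In the convergent case, apply a fixed element of $\SL(n+1)$ so that $K_\infty=B$. Let $j=4$ if $K_0$ is origin-symmetric, and $j=3$ otherwise. In the symmetric case $w=h-1$ has no component in $\cY_3$.

Suppose that $w=O(e^{-\gamma t})$ in every $H^k$. Decreasing $\gamma$ slightly, we may assume that $2\gamma\ne\lambda_j$. Then $\mathcal R(w)=O(e^{-2\gamma t})$ in every $H^k$. Integrate \eqref{lin} backward from $t=\infty$ on $\cY_0\oplus\cY_1\oplus\cY_2$, and forward on the orthogonal complement. This gives $w=O(e^{-\min(2\gamma,\lambda_j)t})$ in every $H^k$. After finitely many such steps we reach $w=O(e^{-\lambda_jt})$.

\emph{Optimality.} For $j=3$, take the symmetry group of a regular simplex centered at the origin. For $j=4$, take that of a cube. In each case there is a nonzero invariant $Y\in\cY_j$, and there is no nonzero invariant harmonic of degree between $1$ and $j-1$. Start the flow from $h=c_\epsilon(1+\epsilon Y)$, where $c_\epsilon=1+O(\epsilon^2)$ normalizes the volume. The limit is an invariant ellipsoid, so it is $B$.

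Add to the right side of \eqref{lin} the term $-\frac{\lambda_j}{n+1}(|K_t|/|B|-1)$, which vanishes along this solution. On invariant functions, the linearization of the modified equation has its spectrum in $(-\infty,-\lambda_j]$. The principle of linearized stability \cite[Chapter 9]{Lun95} gives $\|w\|_{H^6}\le C\epsilon e^{-2\lambda_jt/3}$ for small $\epsilon>0$. So the coefficient $a(t)$ of $Y$ in $w$ satisfies
\[
a'=-\lambda_ja+O\big(\epsilon^2e^{-4\lambda_jt/3}\big).
\]
Thus $e^{\lambda_jt}a(t)$ converges to $\epsilon+O(\epsilon^2)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $K^p_t$ be the solution starting from $K-p$, and let $h^p$ be its support function. By Theorem \ref{B}, $p\notin G$ if and only if $\sP(K_t^p)>1$ for some $t$. This is an open condition on $p$. It holds near $\partial K$, because $\sP(K-p)\to\infty$ as $p\to\partial K$. Hence $G$ is a compact subset of $\inte K$.

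\emph{The set $G$ is nonempty.} Suppose that it is empty. For $p\in\inte K$, let $t(p)$ be the first time at which $\sP(K^p_t)\ge2$. By Propositions \ref{short} and \ref{blow}(i), $t(p)$ is continuous, and it vanishes near $\partial K$. Let $c(p)$ be the centroid of $K^p_{t(p)}$. The Blaschke--Santal\'o inequality shows that $c(p)\ne0$.

Near $\partial K$, the map $p\mapsto p+c(p)$ is constant, equal to the centroid of $K$. Extend it by this constant to a bounded continuous map of $\R^{n+1}$. By Brouwer's theorem it has a fixed point, which must lie in $\inte K$. There $c(p)=0$, a contradiction.

\emph{The set $G$ has measure zero.} Fix $p_0\in G$. After a unimodular map, $K_t^{p_0}\to B$. By Proposition \ref{conv},
\begin{equation}\label{unif}
\|h^p(\cdot,t)-h^p_\infty\|_{C^k}\le C_ke^{-\gamma t}\qquad\text{uniformly in }p\in G,
\end{equation}
where $h^p_\infty\in\mathcal M$ and we may take $\gamma<\lambda_3$. In particular, $h^p_\infty$ depends continuously on $p\in G$.

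Let $\mathcal F(h)$ be the right side of \eqref{scalar}, and let $\Pi$ be the orthogonal projection onto $\cY_1^\perp$. Let $\mathcal X^\beta$ be the Banach space of functions $w$ with $e^{\gamma t}w\in C^{\beta,\beta/4}(S^n\times[0,\infty))$. Near $(1,0)$, define
\begin{gather*}
\Psi:\mathcal M\times\mathcal X^{4+\alpha}\to\mathcal X^\alpha\times\Pi C^{4,\alpha}(S^n),\\
\Psi(\psi,w)=\big(w_t-\mathcal F(\psi+w),\ \Pi(\psi+w(\cdot,0))\big).
\end{gather*}
Since $\mathcal F$ is an analytic function of the $4$-jet and vanishes on $\mathcal M$, the map $\Psi$ is well defined and real analytic. Its derivative at $(1,0)$ is
\[
(\dot\psi,w)\mapsto\big(w_t+\mathcal Aw,\ \Pi(\dot\psi+w(\cdot,0))\big),\qquad\dot\psi\in\cY_0\oplus\cY_2 .
\]
This is an isomorphism. Indeed, the components of $w$ of degree at most $2$ are determined by integrating from $t=\infty$. The remaining part of $w$ solves an initial value problem, and it lies in $\mathcal X^{4+\alpha}$ by Schauder theory because $\gamma<\lambda_3$. Finally, $\dot\psi$ is determined by the prescribed components in $\cY_0\oplus\cY_2$.

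Thus $\Psi$ has a local analytic inverse. For $\chi$ near $1$, write $(\psi,w)=\Psi^{-1}(0,\chi)$ and $\Xi(\chi)=\psi+w(\cdot,0)$. Then $\Xi(\chi)$ is the initial value of a global solution of \eqref{scalar}.

Fix a large time $t_0$. For $p\in G$ near $p_0$, estimate \eqref{unif} shows that the pair $(h^p_\infty,\ h^p(\cdot,t_0+\cdot)-h^p_\infty)$ lies in the neighborhood on which $\Psi$ is invertible. Hence
\begin{equation}\label{analytic}
h^p(\cdot,t_0)=\Xi\big(\Pi h^p(\cdot,t_0)\big).
\end{equation}
Conversely, if $p$ is near $p_0$ and \eqref{analytic} holds, then $p\in G$ by uniqueness. The map $p\mapsto h^p(\cdot,t_0)\in C^{4,\alpha}$ is real analytic near $p_0$, by the implicit function theorem in $C^{4+\alpha,1+\alpha/4}(S^n\times[0,t_0])$. So near each of its points, $G$ is the zero set of a real-analytic map.

It follows that the interior of $G$ is both open and closed in $\inte K$. Since $G\ne\inte K$, this interior is empty. Hence none of these analytic maps vanishes identically, and $G$ has measure zero.
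\end{proof}

\end{document}
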